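\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title[Stabilizing to a prescribed twist coefficient]{Stabilizing an open book to a prescribed fractional Dehn twist coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every open book has, for each $n\geq 3$, a positive stabilization with connected binding and pseudo-Anosov monodromy of fractional Dehn twist coefficient $1/n$. Every contact structure on a closed $3$-manifold is carried by a stabilized open book of this kind for each $n\geq 2$. Both ranges are optimal, and the case $n=2$ disproves a conjecture of Gabai and Kazez--Roberts. We also find the least number of stabilizations that make the binding connected and the monodromy right-veering and pseudo-Anosov.
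\end{abstract}

\maketitle

\section{Introduction}

An {\em open book} is a pair $(S,h)$, where $S$ is a compact connected oriented surface with nonempty boundary and $h$ belongs to the group $Map(S,\bdry S)$ of mapping classes fixing $\bdry S$ pointwise. Given a properly embedded arc $\gamma\subset S$, attach a $1$-handle to $S$ at the endpoints of $\gamma$ to get an oriented surface $S'$, and close up $\gamma$ across the handle to get a curve $\gamma'$. The open book $(S',R_{\gamma'}\circ h)$, where $R_{\gamma'}$ is the positive Dehn twist, is the {\em elementary stabilization} of $(S,h)$ along $\gamma$. A {\em stabilization} is the result of finitely many such moves. It carries the same contact structure as $(S,h)$, and every contact structure on a closed $3$-manifold is carried by some open book \cite{Gi}. Our $3$-manifolds are connected and oriented, and our contact structures are positive and cooriented.

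We measure the twisting of $h$ at a component $C$ of $\bdry S$ as follows. Suppose $\chi(S)<0$, and give the interior of $S$ a complete hyperbolic metric of finite area. Put a lift of the cusp $C$ at the point $\infty$ of the upper half-plane, and let $L_C\cong\R$ be the rest of the circle at infinity. Choose the coordinate $z$ so that the stabilizer of $\infty$ is generated by $z\mapsto z+1$, and so that $z$ increases to the right for an observer entering $S$ from $C$. The lift of $h$ which fixes the chosen lift of $C$ pointwise induces an increasing homeomorphism of $L_C$ commuting with $z\mapsto z+1$. We denote it by $h$ as well, and call $h(z)-z$ the {\em displacement} at $z$. The {\em fractional Dehn twist coefficient} is
$$c(h,C)=\lim_{n\to\infty}\frac{h^n(z)-z}{n};$$
see \cite{HKM,IK,KR}. We write $c(h)$ if $\bdry S$ is connected. An essential arc starting on $C$ lifts to geodesics from $\infty$ to points of $L_C$, and we call these points its {\em ends at $C$}. The map $h$ is {\em right-veering} if it sends every arc weakly to the right at both endpoints \cite{HKM}. We call $h$ {\em pseudo-Anosov} if its free isotopy class is. In that case $h$ is right-veering if and only if all the $c(h,C)$ are positive \cite[Proposition 3.1]{HKM}.

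Honda, Kazez and Mati\'c \cite{HKM} showed that every open book has a right-veering stabilization. Colin and Honda \cite{CH} showed that one can also make the boundary connected and the monodromy pseudo-Anosov; their method was later used by Oakley \cite{Oa} to produce fibered knots of large volume. The theorem of \cite{CH} thus yields some positive coefficient. We determine which coefficients can be prescribed.

\begin{thm}\label{thm:main}
Let $(S,h)$ be an open book and $n\geq 3$ an integer. Then $(S,h)$ has a stabilization $(S',h')$ such that $\bdry S'$ is connected, $h'$ is pseudo-Anosov, and $c(h')=1/n$. For $(S,h)=(D^2,id)$, these are the only coefficients of pseudo-Anosov stabilizations with connected boundary.
\end{thm}

If only the contact structure is given, exactly one more value is always available.

\begin{thm}\label{thm:contact}
Let $\xi$ be a contact structure on a closed $3$-manifold and $n\geq 2$ an integer. Then $\xi$ is carried by an open book which is an elementary stabilization, has connected binding, and has pseudo-Anosov monodromy with coefficient $1/n$.
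\end{thm}

No further value occurs for the tight $3$-sphere. Indeed, by work of Gabai the coefficient of a fibered knot in $S^3$ is $0$ or $1/n$ with $|n|\geq 2$ (see \cite[Theorem 4.5]{KR}), and open books carrying tight structures are right-veering \cite{HKM}.

Let us recall the history of the value $1/2$. An elementary stabilization with connected boundary has $0\leq c\leq 1/2$ \cite[Section 2]{KR}; see also \cite{IK}. Kazez and Roberts constructed hyperbolic fibered knots in $S^3$ with $c=1/2$ by Stallings twists on $(2,1)$-cables; these carry overtwisted structures. Following Gabai \cite{Ga}, they conjectured that a stabilized open book of $S^3$ with connected binding never has $c=1/2$ \cite[Conjecture 4.7]{KR}; see also \cite{BR}. Theorem~\ref{thm:contact} shows that this is false. More precisely, its proof gives:

\begin{cor}\label{cor:gabai}
For every $g\geq 1$ there is a hyperbolic fibered knot in $S^3$ of genus $4g+1$ whose open book is an elementary stabilization, carries the tight contact structure, and has coefficient $1/2$.
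\end{cor}

Our last result makes the theorem of \cite{CH} sharp in another direction. Let $N(S,h)$ be the least number of elementary stabilizations after which the boundary is connected and the monodromy is right-veering and pseudo-Anosov. Each move changes the number $b$ of boundary components by one, so $N(S,h)\in\{b-1,b+1,b+3,\dots\}$.

\begin{thm}\label{thm:count}
Suppose $\chi(S)<0$. Then $N(S,h)=b-1$ in the following cases, and $N(S,h)=b+1$ in all others:
\begin{enumerate}
\item $b=1$, and $h$ is right-veering and pseudo-Anosov;
\item $b=2$, and some arc $\alpha$ joining the two boundary components has positive displacement at both ends and is not freely isotopic to $h(\alpha)$;
\item $b=3$, and some arc joining two different boundary components has displacement greater than $-1$ at one of its ends;
\item $b\geq 4$.
\end{enumerate}
\end{thm}

The disk and the annulus become one-holed tori after two moves and one move, respectively. Hence $\max\{4,b-1\}$ elementary stabilizations suffice for every open book.

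To obtain pseudo-Anosov maps we use the idea of \cite{CH}, which is to stabilize along arcs that $h$ moves far in the curve complex. The new ingredient is an exact formula for the coefficients of such stabilizations (Proposition~\ref{prop:generic}). For $n=2$ we apply it to a satellite of the binding.

\section{Actions on the line $L_C$}

In this section $\chi(S)<0$. Arcs are embedded, and we use geodesic representatives when convenient. A point of $L_C$ is {\em parabolic} if it is a lift of a cusp; such points are dense. We will constantly use that $h^n(z)\geq z+k$ for one point $z$ and an integer $k$ implies $c(h,C)\geq k/n$, and likewise with both inequalities reversed. In particular, if $0<c(h,C)<1$, then all displacements on $L_C$ lie in $(0,1)$. If an arc $\alpha$ joins two different boundary components, the displacement at an end of $\alpha$ is an integer exactly when $h(\alpha)$ is freely isotopic to $\alpha$.

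\s\n{\bf Dehn twists.}
Let $R$ be a product of positive Dehn twists about disjoint non-peripheral curves. The {\em shadow} of a lift $G$ of one of these curves is the open interval of $L_C$ between its endpoints. Let $\tau_G$ be the generator of the stabilizer of $G$ which moves the points of the shadow to the right. If $z$ is parabolic and lies in the shadows of exactly $G_1,\dots,G_r$, listed from the outermost inwards, then
\begin{equation}\label{eq:twist}
R(z)=\tau_{G_1}\cdots\tau_{G_r}(z).
\end{equation}
Each factor is increasing and moves its shadow to the right. By continuity we get
\begin{equation}\label{eq:push}
R(z)\geq\tau_G(z)\quad\text{for all $z$ in the shadow of $G$.}
\end{equation}
Moreover $R$ preserves each outermost shadow and fixes the points lying in no shadow. So if $z$ lies in an outermost shadow $(l,r)$, then $R^{-k}(z)$ decreases to $l$ as $k\to\infty$.

\s\n{\bf Pairs of pants.}
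Let $\alpha$ be an essential arc starting on $C$. The union of $\alpha$ and the boundary components it meets has a pair of pants $P$ as a neighborhood. Let $\hat\alpha=\bdry P\setminus\bdry S$, and assume that its components are non-peripheral. Between two consecutive ends $z<z'$ of $\alpha$ in $L_C$ lies the shadow $(l,r)$ of one lift of $\hat\alpha$ that is reached from $C$ by an embedded arc of $P$. We call this shadow {\em principal}. It is outermost, and $z<l<r<z'$.

An essential arc in $P$ is determined up to free isotopy by the boundary components it joins. Hence every simple geodesic ray from $C$ which leaves $P$ ends in a principal shadow. In particular this applies to every essential arc other than $\alpha$ which joins the same boundary components as $\alpha$. This picture is familiar from McShane's work \cite{Mc}.

\s\n{\bf One-pronged maps.}
Call a pseudo-Anosov $f\in Map(S,\bdry S)$ {\em one-pronged} if, at each boundary component $C$, its invariant foliations have one prong and $c(f,C)=0$. Suppose $S$ has positive genus and is not a one-holed torus. By Masur and Smillie \cite{MS}, there is a pseudo-Anosov map with one prong at each puncture. A power of it, composed with boundary twists, is one-pronged.

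We recall some standard Nielsen--Thurston theory for such an $f$; see \cite{CB,HT}. Its attracting lamination $\lambda$ is filling, and every half-leaf is dense in $\lambda$. The fixed points of $f$ in $L_C$ form two $\Z$-orbits, one attracting and one repelling, and none of them is parabolic. We write $x_C$ for an attracting one. The complementary region of the lift of $\lambda$ at $\infty$ has vertex set $x_C+\Z$. Thus the geodesic from $x_C$ to $x_C+1$ covers a leaf, and the geodesic from $\infty$ to $x_C$ covers a simple ray which accumulates on all of $\lambda$.

\begin{lemma}\label{lemma:prong}
Suppose $S$ has positive genus. Let $\alpha$ be an arc joining different boundary components $C_1$ and $C_2$. Suppose that the displacement of $h$ at the end of $\alpha$ at $C_i$ lies in $(j_i,j_i+1)$, with $j_i\in\Z$. Then there is a one-pronged $f$ for which the displacement of $h$ at $x_{C_i}$ lies in $(j_i,j_i+1)$ for $i=1,2$.
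\end{lemma}

\begin{proof}
Fix $i$ and put $j=j_i$. Let $z$ be an end of $\alpha$ at $C_i$, and let $(l,r)\subset(z,z+1)$ be the principal shadow. The points $h(z)-j$ and $h^{-1}(z+j+1)$ lie in $(z,z+1)$ and are ends of arcs from $C_1$ to $C_2$. So both exceed $l$, and
$$l+j<h(z)<h(l)<z+j+1<l+j+1.$$
Hence the displacement lies in $(j,j+1)$ near $l$.

Take any one-pronged $f_0$. Its attracting points in $L_{C_i}$ are ends of a simple ray that leaves $P$, so one of them, $x$, lies in $(l,r)$. The conjugate $R_{\hat\alpha}^{-k}f_0R_{\hat\alpha}^k$ has the attracting point $R_{\hat\alpha}^{-k}(x)$, which tends to $l$. For large $k$ this conjugate works for both values of $i$.
\end{proof}

\section{Stabilizing along a system of arcs}\label{sec:system}

Suppose $\chi(S)<0$. A {\em system} is a nonempty collection $\Gamma$ of disjoint essential arcs, no two of them freely isotopic. Stabilizing along all of them gives $(S',h'=R\circ h)$, where $R$ is the product of the twists about the disjoint closed-up curves. We call these curves the {\em cores}. Let $a$ be the union of the cocores of the handles, and identify $S$ with $S'$ cut along $a$. The components of $\bdry S'\setminus\bdry a$ are called {\em segments}. They correspond to the components of $\bdry S\setminus\bdry\Gamma$.

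Fix a component $C'$ of $\bdry S'$ and a lift $\tilde C'$ of it to the universal cover of $S'$. Let $s\subset\tilde C'$ be a lift of a segment. It lies on a boundary line $\tilde C$ of a unique lift $\tilde S$ of $S$, and $\tilde C$ covers a component $C$ of $\bdry S$. We use $\tilde C'$ and $\tilde C$ to define $L_{C'}$ and $L_C$. A parabolic point $y\in L_C$ corresponds to another boundary line $\ell_y$ of $\tilde S$. Let $J_s(y)\subset L_{C'}$ be the closed interval of points behind $\ell_y$; it is a single point if $\ell_y$ carries no handles. For subsets of a line, $A<B$ means that every point of $A$ is smaller than every point of $B$. Then
\begin{equation}\label{eq:J}
J_s(y)<J_s(y')\ \text{ if }y<y',\qquad h(J_s(y))=J_s(h(y)).
\end{equation}
An arc of $S$ which starts on $s$, has end $y$, and finishes on a segment is also an arc of $S'$. As such, its end lies in $J_s(y)$.

Suppose $C$ meets $\Gamma$. Then $s$ lies between two lifted cocores, with ends $u<v$ in $L_{C'}$. It also lies between two consecutive lifts of arcs of $\Gamma$, with ends $p<q$ in $L_C$. The map $h$ fixes $u$ and $v$, and all the $J_s(y)$ lie in $(u,v)$. A lifted cocore crosses a single lifted core $G$, and $\tau_G^{\pm1}$ takes it to the neighboring lifted cocores along $G$. So \eqref{eq:twist} and its analogue for $R^{-1}$ give
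\begin{equation}\label{eq:cocore}
R(u)\in J_s(p),\qquad R^{-1}(v)\in J_s(q).
\end{equation}
For the same reason, the geodesic arcs of $R(a)$ and of $R^{-1}(a)$ are disjoint from $a$. Each of these two collections is freely isotopic to $\Gamma$ in $S$ and has one endpoint on each segment adjacent to a cocore.

The first two parts of the next lemma are a form of the estimates of \cite[Section 2]{KR}.

\begin{lemma}\label{lemma:upper}
With the notation above:
\begin{enumerate}
\item $u<h'(u)<v$;
\item if $h(p)<q$, then $(h')^2(u)<v$;
\item if $h(p)<p$, then $c(h',C')\leq 0$.
\end{enumerate}
In particular, suppose $C'$ consists of $e$ segments, of which $t$ satisfy $h(p)<q$. Then $(h')^{e+t}(u)<u+1$, and so $c(h',C')\leq 1/(e+t)$.
\end{lemma}

\begin{proof}
Part (1) holds because $h'(u)=R(u)\in J_s(p)$. If $h(p)<q$, then $hR(u)<R^{-1}(v)$ by \eqref{eq:J} and \eqref{eq:cocore}. This is (2).

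For (3), let $r\in J_s(p)$ be the right endpoint of the unique shadow of a lifted core containing $u$. This shadow is outermost, so $R(r)=r$. As $h(r)<r$, we get $h'(r)<r$.

The last statement follows by applying (1) or (2) to $e$ consecutive segments.
\end{proof}

We now show that the bound is attained when the arcs are long and suitably placed. Assume that $\Gamma$ meets every component of $\bdry S$. Let $\phi\in Map(S,\bdry S)$ be such that, for each arc $\gamma$ of $\Gamma$, no two of the arcs $\phi^m(\gamma)$ are freely isotopic. Let $(S',h'_m)$ be the stabilization along $\Gamma_m=\phi^m(\Gamma)$. The surface $S'$, its segments and the intervals $J_s(y)$ do not depend on $m$. Assume that, for each segment, the points $p$ and $q$ have limits $\bar p\leq\bar q$ as $m\to\infty$. We say that the segment has
\begin{itemize}
\item {\em weight $1$} if $h(\bar p)>\bar q$;
\item {\em weight $2$} if $\bar p<h(\bar p)<\bar q<h(\bar q)$, and there are lifts to $\tilde S$ of arcs of $\Gamma_m$ whose two endpoints converge to $\bar p$ and $\bar q$.
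\end{itemize}

\begin{lemma}\label{lemma:weights}
Suppose every segment of $C'$ has a weight, and let $n$ be the sum of these weights. Then, for large $m$, we have $c(h'_m,C')=1/n$, and $h'_m$ is not freely isotopic to a periodic map.

Moreover, let $s$ have weight $1$ and let $y<\bar p$ be a parabolic point with $h(y)>\bar q$. Then, for large $m$, we have $(h'_m)^n(z)>z+1$ for all $z\in J_s(y)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:upper} gives $(h'_m)^n(u)<u+1$ for large $m$.

For the opposite inequality we choose parabolic points $y_s$ and $y_s^*$ for the lifted segments $s\subset\tilde C'$, invariantly under the stabilizer of $\tilde C'$. In weight $1$, take $y_s=y_s^*<\bar p$ with $h(y_s)>\bar q$. In weight $2$, take $y_s<\bar p$ with $h(y_s)>\bar p$, and $y_s^*<\bar q$ with $h(y_s^*)>\bar q$. Let $s'$ be the segment to the right of $s$. We claim that, for large $m$,
\begin{align}
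h'_m(J_s(y_s^*))&>J_{s'}(y_{s'}),\label{eq:A}\\
h'_m(J_s(y_s))&>J_s(y_s^*)\quad\text{if $s$ has weight $2$.}\label{eq:B}
\end{align}

For \eqref{eq:A}, let $G$ be the lifted core crossing the cocore between $s$ and $s'$, and write $p'$ for the point $p$ of the segment $s'$. The shadow of $G$ runs from a point of $J_s(q)$ to a point of $J_{s'}(p')$, so it contains $J_s(y)$ whenever $y>q$. The translation $\tau_G$ carries the lift of $S$ along $s$ to the lift of $S$ along $s'$. It induces an isometry of the corresponding half-planes which sends $q$ to $\infty$ and $\infty$ to $p'$. Hence
$$\tau_G(J_s(y))=J_{s'}\Big(p'-\frac{\kappa}{y-q}\Big),$$
where $\kappa>0$ and $-\log\kappa$ is the length of the relevant arc of $\Gamma_m$ between the horocycles of length one. Only finitely many arcs have length below a given bound, so $\kappa\to 0$ as $m\to\infty$. Take $y=h(y_s^*)>\bar q$. Then $p'-\kappa/(y-q)$ tends to $\bar p'>y_{s'}$, and \eqref{eq:A} follows from \eqref{eq:push} and \eqref{eq:J}.

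For \eqref{eq:B}, note that $\bar p<h(y_s)<\bar q$. So for large $m$ some lift of an arc of $\Gamma_m$ has endpoints $r_1<h(y_s)<r_2$ with $r_2>y_s^*$. Let $G$ be the lifted core containing it. The shadow of $G$ contains $J_s(h(y_s))$. The lift $\tau_G(\tilde S)$ lies behind $\ell_{r_2}$, and its boundary line facing $\tilde S$ is $\tau_G(\ell_{r_1})$. Hence $\tau_G$ maps $J_s(h(y_s))$ into $J_s(r_2)$. Now \eqref{eq:B} follows from \eqref{eq:push} and \eqref{eq:J}.

Going once around $C'$, we obtain $(h'_m)^n(J_s(y_s))>J_s(y_s)+1$. This proves the last statement, and shows that $c(h'_m,C')=1/n$. If $h'_m$ were freely periodic, some power of it would act on $L_{C'}$ as an integer translation. The increasing map $z\mapsto(h'_m)^n(z)-1$ would then have finite order, and so would be the identity. We have seen that it is not.
\end{proof}

The next lemma extends the irreducibility argument of \cite[Section 3]{CH} to systems of arcs. Let $d$ be the distance in the arc and curve graph of $S$. Its vertices are the free isotopy classes of essential arcs and essential non-peripheral curves, and its edges record disjointness.

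\begin{lemma}\label{lemma:irreducible}
There is a constant $D=D(S)$ with the following property. If $\Gamma$ meets every component of $\bdry S$ and contains an arc $\gamma$ with $d(\gamma,h(\gamma))>D$, then $h'$ preserves no nonempty multicurve of essential non-peripheral curves.
\end{lemma}

\begin{proof}
Suppose $\delta$ is such a multicurve, so that $h(\delta)=R^{-1}(\delta)$. Put $k=i(\delta,a)$. Since $h$ fixes $a$, we also have $i(h(\delta),a)=k$. Therefore
$$i(\delta,R(a))=i(R^{-1}(\delta),a)=k,\qquad i(h(\delta),R^{-1}(a))=i(\delta,a)=k.$$
Take geodesic representatives in $S'$. Cutting along $a$ divides $\delta$ into {\em pieces} in $S$, namely $k$ arcs and possibly some closed curves.

Every boundary-parallel piece meets $R(a)$. For a closed piece, this is because $\Gamma$ meets every boundary component. A boundary-parallel arc cuts off a disk whose boundary contains a whole segment, since $\delta$ forms no bigon with $a$. An arc of $R(a)$ starts on this segment. It is essential in $S$, so it must leave the disk.

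We claim that some essential piece meets $R(a)$ at most once. Otherwise the equality $i(\delta,R(a))=k$ forces all the pieces to be boundary-parallel arcs. Then $\delta$ can be isotoped into the union of the handles and a collar of $\bdry S$, where we may take $h$ to be the identity. Thus $h(\delta)=\delta$ and $R(\delta)=\delta$, so $\delta$ is disjoint from the cores. The disk cut off by a piece then contains no endpoint of $\Gamma$, so each piece runs parallel to a single segment. This makes $\delta$ peripheral in $S'$, a contradiction.

The same count applies to $h(\delta)$ and $R^{-1}(a)$, and the pieces of $h(\delta)$ are isotopic to the images of those of $\delta$. So there are essential pieces $\delta_1,\delta_2$ of $\delta$ with $i(\delta_1,\gamma)\leq 1$ and $i(h(\delta_2),\gamma)\leq 1$ in $S$. Consecutive terms of the sequence $\gamma$, $h(\delta_2)$, $h(\delta_1)$, $h(\gamma)$ meet at most once. This bounds $d(\gamma,h(\gamma))$.
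\end{proof}

Now let $f$ be one-pronged and let $\Gamma$ meet every boundary component. On each component $C$ of $\bdry S$, exactly one segment has a repelling fixed point of $f$ in its interval $(p,q)$. Call it the {\em wide} segment of $C$.

\begin{prop}\label{prop:generic}
Suppose $S$ has positive genus and is not a one-holed torus. Let $f$ and $\Gamma$ be as above, and suppose that the displacement of $h$ at every $x_C$ is positive and not an integer. Then, for large $m$, the stabilization $(S',h'_m)$ along $f^m(\Gamma)$ is pseudo-Anosov, and each component $C'$ of $\bdry S'$ satisfies
$$c(h'_m,C')=\frac1{e+t}.$$
Here $e$ is the number of segments of $C'$, and $t$ is the number of those which are the wide segment of a component $C$ with $h(x_C)<x_C+1$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lemma:weights} with $\phi=f$. For a segment which is not wide, $\bar p=\bar q$ is an attracting point, so the weight is $1$. For a wide segment we have $\bar p=x$ and $\bar q=x+1$, with $x$ attracting. If $h(x)>x+1$, the weight is $1$.

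Otherwise $x<h(x)<x+1$, and we claim that the weight is $2$. The ray from $\infty$ to $x$ accumulates on all of $\lambda$, so some of its deck translates converge to the leaf from $x$ to $x+1$. Since $p\to x$, each of these translates is a limit of lifts of arcs of $f^m(\Gamma)$. A diagonal choice proves the claim. This gives the coefficients and shows that $h'_m$ is not periodic.

Next, $h(\lambda)\neq\lambda$, for otherwise $h$ would preserve $x_C+\Z$. The arc and curve graph is quasi-isometric to the curve graph \cite{MM2}, which is Gromov hyperbolic \cite{MM1} and whose boundary is the space of minimal filling laminations \cite{Kl}. For an arc $\gamma$ of $\Gamma$, the sequences $f^m(\gamma)$ and $hf^m(\gamma)$ converge to the distinct boundary points $\lambda$ and $h(\lambda)$. As in \cite[Lemma 2.2]{CH}, it follows that $d(f^m(\gamma),hf^m(\gamma))\to\infty$. By Lemma~\ref{lemma:irreducible} and the Nielsen--Thurston classification, $h'_m$ is pseudo-Anosov for large $m$.
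\end{proof}

Call an arc {\em admissible} if it joins two different boundary components and the displacement at each of its ends is positive and not an integer.

\begin{cor}\label{cor:admissible}
Suppose $\chi(S)<0$ and $\bdry S$ has $b$ components. One can reach a pseudo-Anosov open book with connected boundary and $0<c\leq 1/2$
\begin{enumerate}
\item by one elementary stabilization, if $b=2$ and there is an admissible arc;
\item by $b+1$ elementary stabilizations, in all cases.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the genus is positive. Apply Lemma~\ref{lemma:prong}, and then Proposition~\ref{prop:generic} with $\Gamma$ a single arc joining the two boundary components.

For (2), make the boundary connected in $b-1$ moves, and then stabilize along any essential arc. Each of the two new boundary components is a single segment, so $v=u+1$. By Lemma~\ref{lemma:upper}(1) the cocore is admissible, and (1) applies.
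\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first stabilize until the genus is at least $n$, and then apply Corollary~\ref{cor:admissible}(2). This gives a stabilization $(S_1,h_1)$ with connected boundary and $0<c(h_1)\leq 1/2$. All its displacements lie in $(0,1)$, so Proposition~\ref{prop:generic} applies to any one-pronged $f$ on $S_1$. Fix such an $f$.

\s\n{\bf Step 1: Two auxiliary stabilizations.}
Let $\gamma_1$ be a nonseparating arc in $S_1$. It determines two segments, one of which is wide. Let $\gamma_2$ be an arc with both endpoints on the other segment, disjoint from $\gamma_1$ and nonseparating in its complement. Let $(S_2,h_2)$ and $(S_3,h_3)$ be given by Proposition~\ref{prop:generic} for the systems $\{\gamma_1\}$ and $\{\gamma_1,\gamma_2\}$.

For $b=2,3$, the surface $S_b$ has $b$ boundary components and the same genus as $S_1$. One component $C_1$ consists of a single segment $s$ which is not wide, so $c(h_b,C_1)=1$. Each other component consists of the wide segment or of two segments which are not wide, so its coefficient is $1/2$.

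We claim that $C_1$ is joined to another boundary component by an arc whose displacement at $C_1$ lies in $(0,1)$, and also by an arc whose displacement at $C_1$ lies in $(1,2)$. By Lemma~\ref{lemma:upper}(1), the cocore meeting $C_1$ is of the first kind.

For the second kind, let $x=\bar p=\bar q$ be the limit point of $s$. The ends $p$ converge to $x$ and differ from it. If they converge from the left, they eventually lie in $(h_1^{-1}(x),x)$. If they converge from the right, their images under $h_1^{-1}$ do. In either case some arc $\alpha\subset S_1$ has an end $y$ with $y<x<h_1(y)$. Rotate the boundary so that $\alpha$ starts on $s$ with end $y$, and slide its other endpoint into a different segment. Then $\alpha$ is an arc of $S_b$ from $C_1$ to another component, with end in $J_s(y)$. If the exponent $m$ defining $h_b$ is large enough, the displacement at this end exceeds $1$, by Lemma~\ref{lemma:weights}. It is less than $2$ because $c(h_b,C_1)=1$. This proves the claim.

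By Lemma~\ref{lemma:prong}, we can therefore choose a one-pronged map on $S_b$ so that the displacement of $h_b$ at $x_{C_1}$ lies in $(0,1)$, or in $(1,2)$, as we wish. At the other boundary components all displacements lie in $(0,1)$.

\s\n{\bf Step 2: Realizing $1/n$.}
Let $b\in\{1,2,3\}$ and $0\leq j\leq n$, with $k=b-1+2j\geq 1$. Choose a system $\Gamma$ of $k$ arcs such that $S_b$ cut along $\Gamma$ is connected and has connected boundary. To do so, use $b-1$ arcs to join the boundary components and $2j$ arcs to lower the genus by $j$. Cutting along an arc and attaching a handle at its endpoints perform the same surgery on the boundary. So the stabilized surface has connected boundary, made of $2k$ segments.

Proposition~\ref{prop:generic} now gives a pseudo-Anosov stabilization of $(S_b,h_b)$ with coefficient $1/(2k+t)$. Here $t=1$ if $b=1$, and by Step 1 we may choose $t\in\{b-1,b\}$ if $b=2,3$. In particular we obtain
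$$\begin{array}{c|cccc}
(b,t)&(2,1)&(2,2)&(1,1)&(3,2)\\ \hline
2k+t&4j+3&4j+4&4j+1\ \ (j\geq1)&4j+6
\end{array}$$
Every $n\geq 3$ appears in this table.

\s\n{\bf Step 3: Stabilizations of the disk.}
These carry the tight structure on $S^3$. By the results quoted after Theorem~\ref{thm:contact}, it remains only to exclude the value $1/2$. Call an open book {\em fast} if it has connected boundary and $c\geq 1/2$, or two boundary components and $c\geq 1$ on both. We claim that if $\chi(S)<0$ and the elementary stabilization $(S',h')$ along an arc $\gamma$ is fast, then so is $(S,h)$.

If $\gamma$ is inessential, then $\gamma'$ is parallel to one of the two new boundary components. On the line of the other one, $R_{\gamma'}$ acts trivially and $h$ fixes the end of the cocore. The coefficient there is $0$, which is impossible. So $\gamma$ is essential, and we may use Lemma~\ref{lemma:upper}.

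If $\bdry S'$ is connected, both of its segments must satisfy $h(p)\geq q=p+1$. Hence $(S,h)$ is fast. (This case is already in \cite[Section 2]{KR}.) Suppose $\bdry S'$ has two components. Neither can consist of two segments, so $\bdry S$ is connected and each component of $\bdry S'$ is one segment. Both segments must satisfy $h(p)\geq q$. Together these inequalities give $h^2(p)\geq p+1$, and the claim follows.

After two elementary stabilizations, the disk becomes either a pair of pants or the open book of the trefoil, which has $c=1/6$. Neither is fast, so no later stabilization is fast. This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:contact}}

For $n\geq 3$, apply the construction of the last section to any open book carrying $\xi$. For $n=2$, Step 3 above shows that we need a special open book to start from. We build it from the $4$-braid
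$$\beta=\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1^{-2}\sigma_2=\sigma_1^{-1}\sigma_3^{-1}\,\Delta\,\sigma_1^{-2}\sigma_2,$$
where $\Delta=(\sigma_1\sigma_3\sigma_2)^2$ is the half twist. This braid has two properties that we need.

First, its closure is the unknot. The letter $\sigma_3$ occurs once, and removing it by a Markov move leaves
$$\sigma_2\sigma_1\sigma_2\sigma_1^{-2}\sigma_2=\sigma_1\sigma_2\sigma_1^{-1}\sigma_2=\sigma_2^{-1}(\sigma_1\sigma_2)\sigma_2.$$

Second, let $\alpha$ be the standard arc of the four-times punctured disk which separates the punctures $1,2$ from the punctures $3,4$. List its ends in increasing order as $z_i$, $i\in\Z$, so that $z_{i+2}=z_i+1$. The half twists $\sigma_1$ and $\sigma_3$ fix every $z_i$, while $\sigma_2(z_i)>z_i$ and $\Delta(z_i)=z_{i+1}$. Hence
\begin{equation}\label{eq:beta}
\beta(z_i)>z_{i+1}\quad\text{for all }i.
\end{equation}

\begin{lemma}\label{lemma:satellite}
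Suppose $(M,\xi)$ is carried by an open book with page $F$ and connected binding. Let $S$ be obtained from a disk by replacing four subdisks with copies of $F$. Then $\xi$ is carried by an open book $(S,h)$ in which $h$ preserves the planar part of $S$ and induces the braid $\beta$ on it.
\end{lemma}

The new binding is a satellite of the old one; see \cite{HMS} for fibered satellites with unknotted pattern. With the $2$-braid $\sigma_1$ in place of $\beta$, one gets the $(2,1)$-cable used in \cite{KR}. The contact structures of cables are studied in \cite{BEV}.

\begin{proof}
All angles are taken in $\R/\Z$. Let $A\subset S^3$ be the closure of $\beta$, let $U$ be its axis, and let $\theta:S^3\setminus U\to\R/\Z$ be the fibration by disks. Choose tubular coordinates $(t,r,\varphi)$ near $A$ such that $\theta=4t$ and such that $\varphi=\mathrm{const}$ gives the Seifert framing.

We use the construction of Thurston and Winkelnkemper \cite{TW}. On the exterior of $U$ take a $1$-form $\eta$ which is standard near the boundary, equals $r^2d\varphi$ near $A$, and has $d\eta>0$ on each disk. These conditions are convex and can be met on each disk, so $\eta$ exists. For large $K$, the form $Kd\theta+\eta$ extends to a contact form $\omega$ on $S^3$ adapted to $(U,\theta)$. Its kernel is the tight structure, and $\omega=4Kdt+r^2d\varphi$ near $A$.

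The unknot $A$ is a transverse closed braid with four strands and exponent sum $3$. Its self-linking number is therefore $3-4=-1$ \cite{Be}. Transverse unknots in the tight $S^3$ are classified by self-linking number \cite{El}. So a contactomorphism takes $(S^3,\ker\omega,A)$ to the unit sphere of $\mathbb C^2$ with the structure $\ker(r_1^2d\varphi_1+r_2^2d\varphi_2)$ and the knot $\{r_2=0\}$. The framing $\varphi_2=\mathrm{const}$ is the Seifert framing. By the uniqueness of framed standard neighborhoods of transverse knots (see \cite[Sections 2.5 and 2.6]{Ge}), we may assume that $\varphi_1=t$, $\varphi_2=\varphi$ and $r_1^2/r_2^2=4K/r^2$ near $A$. Put $\rho=r_1^2/r_2^2$. For small $\varepsilon$, the solid torus $V=S^3\setminus\{r<\varepsilon\}$ is then identified with
\begin{equation}\label{eq:torus}
\big(\{0\leq\rho\leq 4K/\varepsilon^2\},\ \ker(d\varphi+\rho\,dt)\big),
\end{equation}
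where $(\sqrt\rho,t)$ are polar coordinates on a meridian disk.

Let $t:E\to\R/\Z$ be the mapping torus of the given open book. Let $(r',\varphi)$ be collar coordinates on $F$, with $\bdry F=\{r'=1\}$. Choose a $1$-form $\eta_F$ on $E$ which equals $(r')^2d\varphi$ near $\bdry E$ and has $d\eta_F>0$ on the fibers. For small $\varepsilon$, the form $4Kdt+\varepsilon^2\eta_F$ is contact. Setting $r=\varepsilon r'$, we glue it to $\omega|_V$ and obtain a contact form $\omega'$ on $E\cup V$. The $t$-circles bound disks in $V$, so $E\cup V=M$.

In the coordinates \eqref{eq:torus}, we have $\omega'=(4K/\rho)(d\varphi+\rho\,dt)$ near $\bdry V$. Extend $4K/\rho$ to a positive function of $\rho\in[0,4K/\varepsilon^2]$ with negative derivative. This gives another contact form for $\ker\omega'$, adapted to the original open book. So $\ker\omega'$ is isotopic to $\xi$ \cite{Gi}.

On the other hand, $\omega'$ itself is adapted to the open book with binding $U$ whose fibration is $\theta$ on $V\setminus U$ and $4t$ on $E$. This open book has the required page and monodromy.
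\end{proof}

Take $F$ of genus $g\geq1$, and let $(S,h)$ be given by the lemma. Regard $\alpha$ as an arc of $S$, and continue to write $z_i$ for its ends. The universal cover of the planar part embeds in that of $S$, so the ends of arcs from $\bdry S$ to itself are ordered in the same way in both. Thus \eqref{eq:beta} gives $h(z_i)>z_{i+1}$. Let $(l_i,r_i)\subset(z_i,z_{i+1})$ be the principal shadows of $\hat\alpha$. Since $h(z_i)$ is an end of an arc, it is an end of $\alpha$ or lies in a principal shadow. Hence
\begin{equation}\label{eq:margin}
z_i<l_i\quad\text{and}\quad h(z_i)>l_{i+1}.
\end{equation}

\s\n{\bf The first stabilization.}
Let $\gamma$ be an arc with one end in each $(l_i,r_i)$, for instance $\sigma_2(\alpha)$. Let $\phi$ be the product of the negative Dehn twists about the two components of $\hat\alpha$. The arcs $\phi^m(\gamma)$ are pairwise non-isotopic and their ends converge to the $l_i$. So the two segments $s_0,s_1$ have $(\bar p,\bar q)=(l_i,l_{i+1})$ for $i=0,1$. By \eqref{eq:margin}, both have weight $1$, and we may take $y=z_i$ in Lemma~\ref{lemma:weights}. For large $m$, the stabilization $(S',h')$ along $\phi^m(\gamma)$ therefore has two boundary components, each with coefficient $1$, and $h'(z)>z+1$ on $J_{s_i}(z_i)$.

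The endpoints of $\alpha$ and $\gamma$ alternate along $\bdry S$. Slide each endpoint of $\alpha$ to the right, just past the next endpoint of $\gamma$. Then $\alpha$ becomes an arc joining the two boundary components of $S'$, with ends in $J_{s_0}(z_0)$ and $J_{s_1}(z_1)$. Both displacements exceed $1$. They are less than $2$ because both coefficients equal $1$.

\s\n{\bf The second stabilization.}
By Lemma~\ref{lemma:prong}, there is a one-pronged map on $S'$ at both of whose attracting points $h'$ has displacement in $(1,2)$. Apply Proposition~\ref{prop:generic} to a single arc joining the two boundary components. Here $e=2$ and $t=0$. The result is a pseudo-Anosov elementary stabilization with connected boundary and coefficient $1/2$, and it carries $\xi$. This completes the proof of Theorem~\ref{thm:contact}.\hfill$\Box$

\s
The final page has genus $4g+1$. Taking for $F$ the fiber of the positive $(2,2g+1)$ torus knot proves Corollary~\ref{cor:gabai}. The binding is hyperbolic by Thurston's hyperbolization theorem for pseudo-Anosov mapping tori.

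\section{Proof of Theorem~\ref{thm:count}}

By Corollary~\ref{cor:admissible}(2) and parity, $N(S,h)$ is $b-1$ or $b+1$. If it is $b-1$, each move must be along an arc joining different boundary components. There is nothing more to prove for $b=1$.

We will use the following observation twice. Suppose a component $C'$ of $\bdry S'$ consists of two segments, and let $z\in J_s(y)$ with $y<p$. Then $u<z<h'(u)<v$ by \eqref{eq:J} and \eqref{eq:cocore}. Also $h'(v)<u+1$, by Lemma~\ref{lemma:upper}(1) for the next segment. Thus
\begin{equation}\label{eq:left}
z<h'(z)<z+1.
\end{equation}
Any essential arc of $S$ starting on $s$ satisfies $y<p$ after enough negative twists about the component of $\bdry S$ containing $s$.

\s\n{\bf Case 1: $b=2$.}
The condition in the theorem says that there is an admissible arc. It is sufficient by Corollary~\ref{cor:admissible}(1).

Conversely, suppose the stabilization along an arc $\gamma$ joining the two components is right-veering and pseudo-Anosov. By Lemma~\ref{lemma:upper}(3), neither displacement of $\gamma$ is negative. If $h(\gamma)$ were freely isotopic to $\gamma$, both $h$ and $R_{\gamma'}$ would preserve the essential non-peripheral curve $\hat\gamma$. Hence $\gamma$ is admissible.

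\s\n{\bf Case 2: $b\geq 4$.}
After $b-4$ moves we may assume that there are four boundary components $C_1,\dots,C_4$. Stabilize along two disjoint arcs, one from $C_1$ to $C_2$ and one from $C_3$ to $C_4$. The result has two boundary components, each made of two segments. Take an arc of $S$ from $C_1$ to $C_3$ and apply many negative twists about $C_1$ and $C_3$. By \eqref{eq:left} it is admissible in $S'$, and one more move suffices.

\s\n{\bf Case 3: $b=3$.}
Label the components so that the first move is along an arc $\gamma$ from $C_2$ to $C_3$, and call the result $(S',h'=R\circ h)$. By Case 1, we must decide when the labeling and $\gamma$ can be chosen so that $(S',h')$ has an admissible arc. The component $C_1$ is itself a segment, and we write $J(y)$ for its intervals.

Suppose $(S',h')$ has an admissible arc, with end $w$ at $C_1$. Follow it from $C_1$ until it first meets the cocore or $\bdry S'$. This gives an arc of $S$ from $C_1$ to $C_2\cup C_3$, whose end $z$ satisfies $w\in J(z)$. Assume that $h(z)\leq z-1$. Then $h(w)<w<R(h(w))$, so $h(w)$ and $w$ lie in the same outermost shadow of a lifted core $G$. Since they lie in different intervals $J(y)$, the geodesic $G$ crosses $\tilde S$, along a lift of $\gamma$ with endpoints $y_1\leq h(z)$ and $y_2\geq z$. Thus $y_2\geq y_1+1$. This lift does not cross its translate by $1$, so $y_2=y_1+1$. That is impossible, as $\gamma$ joins different boundary components. Hence $h(z)>z-1$, and the condition is necessary.

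Conversely, let $\alpha$ join $C_1$ to $C_2$, and suppose that its end $z$ at $C_1$ satisfies $h(z)>z-1$. We claim that some arc $\gamma$ from $C_2$ to $C_3$ has a lift with endpoints $y_1$ and $z$, where $y_1<\min\{z,h(z)\}$.

If $h(z)\geq z$, any $\gamma$ will do, since the other endpoints of its lifts from $z$ accumulate at $z$ from both sides. If $z-1<h(z)<z$, then $S$ is not a pair of pants, and $h(z)$ lies in the principal shadow $(l,r)\subset(z-1,z)$ of $\hat\alpha$. Any $\gamma$ begins with the unique arc of $P$ from $C_2$ to $\hat\alpha$, so it has a lift from $z$ to a point of $(l,r)$. Negative twists about $\hat\alpha$ fix $z$ and move this point towards $l<h(z)$. This proves the claim.

Stabilize along such a $\gamma$, and let $G$ be the lifted core containing the lift just found. The lifted cocore which $G$ crosses on $\ell_{y_1}$ has an endpoint $w_1\in J(y_1)$ in the shadow of $G$. The point $w_2=\tau_G(w_1)$ lies in the interior of $J(z)$. Apply $k$ negative twists about $C_2$ to $\alpha$, and let $w\in J(z)$ be the end at $C_1$ of the resulting arc of $S'$. As $k\to\infty$, the point $w$ decreases to the left endpoint of $J(z)$, so $w<w_2$ for large $k$. Since $h(z)>y_1$, we have $h(w)>w_1$, and \eqref{eq:push} gives
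$$h'(w)>R(w_1)\geq w_2>w.$$
At the other end of the arc the displacement lies in $(0,1)$ for large $k$, by \eqref{eq:left}. In particular the arc is not freely isotopic to its image, so it is admissible. This completes the proof of Theorem~\ref{thm:count}.\hfill$\Box$

\end{document}
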